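\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eu}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\Jc}{\mathcal J}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Bc}{\mathcal B}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\cut}[1]{\lVert #1\rVert_{\square}}
\newcommand{\row}[1]{\lVert #1\rVert_{\mathrm{row}}}
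\newcommand{\HS}[1]{\lVert #1\rVert_{\mathrm{HS}}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\logit}{logit}

\title{Mixing of exponential random graphs with parameters of arbitrary sign}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{cutoff, exponential random graphs, Glauber dynamics, gradient flows, graphons, metastability, spectral gap}
\subjclass[2020]{05C80, 60J27, 60K35}

\begin{document}

\begin{abstract}
We consider the Glauber dynamics of dense exponential random graph models on $n$ vertices. For nonnegative parameters, Bhamidi, Bresler and Sly showed that away from critical points the chain mixes either rapidly or exponentially slowly. Their proof relies on monotonicity. We prove such a dichotomy for every finite family of subgraphs and parameters of arbitrary sign. The two phases are described by the equilibria of a gradient flow on graphons, to which the paths of the chain converge. If the flow has a single stable equilibrium and no degeneracy, then the relaxation time is of the optimal order $n^2$ updates, no matter how many unstable equilibria there are. If there are no unstable equilibria, the chain has cutoff at $\binom n2\lambda^{-1}\log n$ updates with a window of order $n^2$, where $\lambda$ is an explicit rate of the flow. If there are two strictly stable equilibria, the mixing time is exponential. The new ingredients are a gradient estimate along the paths of the chain, which keeps the signs of the interactions, and a Hardy-type inequality showing that saddle points cannot trap the chain.
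\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A Gibbs measure $\pi\propto\eu^{H}$ on a large finite set is usually sampled by running a local Markov chain, and one wants to know how long the chain must run. For mean-field Hamiltonians there is a standard prediction. The chain should follow a deterministic flow that increases a free energy. Mixing should be fast when this flow has one stable equilibrium, and exponentially slow when it has several. For the Curie--Weiss model the flow is one-dimensional and the prediction is known in great detail~\cite{LLP10}.

In this paper the state space is the set of graphs on $n$ labeled vertices, and $H$ is a linear combination of subgraph counts. The measure $\pi$ is then an exponential random graph model. Bhamidi, Bresler and Sly~\cite{BBS11} confirmed the prediction for \emph{ferromagnetic} models, in which every subgraph other than the single edge has a nonnegative coefficient. They showed that the Glauber dynamics needs $\Theta(n^2\log n)$ updates at high temperature and $\eu^{\Omega(n)}$ updates at low temperature. Such chains are monotone, and comparison with Erd\H os--R\'enyi graphs reduces the flow to one dimension.

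Negative coefficients are needed to penalize a subgraph, and they occur in the alternating statistics used for social networks~\cite{SPRH06}. They destroy monotonicity. The relevant equilibria need not be constant~\cite{CD13}, and the flow is infinite-dimensional. Path coupling sees only the absolute values of the interactions, so it can fail even when the flow is strongly attracting. To our knowledge, rapid mixing for general signed models has been proved only under smallness conditions on these absolute values.

Our starting point is the work of Athreya, Pal, Somani and Tripathi~\cite{APST23}. They prove that the paths of certain Markov chains on large graphs converge to deterministic curves of measure-valued graphons. For a Metropolis chain they identify the limit with a gradient flow on graphons, whose convergence rate then describes the chain in an iterated limit. We apply this idea to the Glauber dynamics, and we turn information about the flow into total variation and spectral bounds at finite $n$. In Section~\ref{sec:flow} we study the flow. In Proposition~\ref{prop:path} we show that the chain follows it with exponentially high probability. Theorems~\ref{thm:gap}, \ref{thm:cutoff} and~\ref{thm:slow} then give the relaxation time, the cutoff and the slow phase. We define the flow in Section~\ref{sec:equilibria}, describe the results in Section~\ref{sec:glauber}, and work out an example in Section~\ref{sec:example}.

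\subsection{Graphons, equilibria and their stability}\label{sec:equilibria}

A \emph{kernel} is a bounded symmetric measurable function on $[0,1]^2$, and a \emph{graphon} is a kernel with values in $[0,1]$. We identify kernels that agree almost everywhere, but we do not identify a graphon with its relabelings. For a finite simple graph $F$ let
\[
t(F,W)=\int_{[0,1]^{V(F)}}\prod_{ij\in E(F)}W(u_i,u_j)\dd u .
\]
If $i$ and $j$ are adjacent in $F$, let $t_{ij}(F,W)(u,v)$ be the same integral with the factor of $ij$ deleted and with $u_i=u$ and $u_j=v$ held fixed. We call $i$ and $j$ the \emph{roots}.

Fix simple graphs $F_1,\dots,F_r$ without isolated vertices and real numbers $\beta_1,\dots,\beta_r$. Put
\[
\Hc(W)=\sum_k\beta_k\,t(F_k,W),\qquad
h(W)=\sum_k\beta_k\sum_{(i,j)}t_{ij}(F_k,W),\qquad
\varphi(W)=\sigma(h(W)).
\]
The inner sum runs over ordered pairs of adjacent vertices of $F_k$, and $\sigma(z)=1/(1+\eu^{-z})$ has inverse $\logit$. The free energy is
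\[
\Fc(W)=2\Hc(W)-\int\bigl(W\log W+(1-W)\log(1-W)\bigr).
\]
Its $L^2$ gradient is $h(W)-\logit W$. We study the flow
\begin{equation}\label{eq:flow}
\partial_tW_t=\varphi(W_t)-W_t ,
\end{equation}
which is a gradient flow of $\Fc$ for a weighted $L^2$ metric.

\begin{definition}[Equilibria]\label{def:equilibria}
A graphon $W$ is an \emph{equilibrium} if $\varphi(W)=W$. The second variation of $\Fc$ at $W$ is
\[
\Qc_W(V)=2D^2\Hc(W)[V,V]-\int\frac{V^2}{W(1-W)} .
\]
The equilibrium is \emph{stable} if $\Qc_W(V)\le0$ for all kernels $V$, and \emph{unstable} otherwise. It is \emph{strictly stable} if there is $\gamma>0$ such that $\Qc_W(V)\le-\gamma\norm V_2^2$ for all $V$.
\end{definition}

Let $m_k$ be the number of edges of $F_k$, and let $d_i$ be the degree of its vertex $i$. A constant $p$ is an equilibrium exactly when $\Phi(p)=p$, where $\Phi$ is the first of the two functions
\begin{equation}\label{eq:PhiPsi}
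\Phi(q)=\sigma\Bigl(\sum_k2\beta_km_kq^{m_k-1}\Bigr),\qquad
\Psi(q)=\sigma\Bigl(\sum_k\beta_k\sum_{i\in V(F_k)}d_i\,q^{d_i-1}p^{m_k-d_i}\Bigr).
\end{equation}
The second function depends on $p$ and satisfies $\Psi(p)=p$. It governs a single vertex of degree $qn$ in a graph that otherwise looks like $G(n,p)$. Set
\begin{equation}\label{eq:lambda}
\lambda=1-\max\{0,\Phi'(p),\Psi'(p)\}.
\end{equation}
We shall see that $p$ is strictly stable if and only if $\lambda>0$.

\subsection{Glauber dynamics on large graphs}\label{sec:glauber}

Let $E$ be the set of the $N=\binom n2$ pairs in $[n]$. A graph $x\in\{0,1\}^E$ defines a graphon $W_x$ by placing its adjacency matrix on the $n\times n$ grid. The exponential random graph model is
\[
\pi(x)\propto\eu^{H(x)},\qquad H(x)=n^2\Hc(W_x).
\]
For a function $f$ of the graph, let $\partial_ef(x)$ be its value with $x_e=1$ minus its value with $x_e=0$. In the Glauber dynamics $(X_t)$, each pair $e$ is resampled at rate one, and it becomes an edge with probability $\varphi_e(x)=\sigma(\partial_eH(x))$. One unit of time thus corresponds to $N$ updates. We write $P_t$ for the semigroup and $\trel$ for the inverse of the spectral gap. We also put
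\[
d_n(t)=\max_x\norm{P_t(x,\cdot)-\pi}_{\mathrm{TV}},\qquad \tmix=\inf\{t:d_n(t)\le1/4\}.
\]

\begin{definition}[Phases]\label{def:phases}
The model is at \emph{high temperature} if its only stable equilibrium is a constant $p$, this constant is strictly stable, and $\Psi$ has no fixed point in $[0,1]$ other than $p$. It is in the \emph{uniqueness regime} if, in addition, there is no other equilibrium at all. It is at \emph{low temperature} if it has a nonconstant strictly stable equilibrium or two different constant ones. It is \emph{critical} if it is at neither high nor low temperature.
\end{definition}

With no condition on the graphs $F_k$ or on the signs of the $\beta_k$, we prove the following.
\begin{itemize}
\item At high temperature $\trel=\Theta(1)$, and the chain mixes within $O(n^4)$ updates (Theorem~\ref{thm:gap}).
\item In the uniqueness regime the chain has cutoff at time $\lambda^{-1}\log n$ with a window of order one (Theorem~\ref{thm:cutoff}).
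\item At low temperature $\tmix$ and $\trel$ are at least $\eu^{cn}$ (Theorem~\ref{thm:slow}).
\item A model can be critical only if a second variation degenerates (Proposition~\ref{prop:critical}).
\end{itemize}
As in~\cite{BBS11}, critical models are left out. We do not prove that the critical parameters of a signed model form a null set. When unstable equilibria are present, our bound on $\trel$ is optimal, but we do not expect the bound on $\tmix$ to be.

The closest earlier work is~\cite{BBS11}, whose two regimes are special cases of ours (Remark~\ref{rem:ferro}). For ferromagnetic models, Ganguly and Nam~\cite{GN24} proved a Poincar\'e inequality at high temperature. Bresler, Nagaraj and Nichani~\cite{BNN24} proved mixing within a phase at low temperature, and they observed that a single vertex can be metastable. Fang, Liu and Wang~\cite{FLW26} treat a conditioned two-star model. For signed parameters, the approximation and logarithmic Sobolev results of~\cite{RR19,SS20} use Dobrushin-type conditions such as
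\begin{equation}\label{eq:dobrushin}
\sum_k|\beta_k|\,m_k(m_k-1)<2 .
\end{equation}
The role of $\Fc$ and of the equation $\varphi(W)=W$ for the measure $\pi$ is due to Chatterjee and Diaconis~\cite{CD13}; see also~\cite{EG18}. Graphon trajectories of local random graph processes over bounded times are also studied in~\cite{GHSS24}.

Several ideas in the proofs have continuous ancestors. The gradient estimate of Section~\ref{sec:gradient} is a discrete form of the Bakry--\'Emery method~\cite{BE85} with variable curvature~\cite{CFG22}. Discrete Bochner identities were used for spectral gaps in~\cite{BCDP06}, and curvature was linked to cutoff in~\cite{Sal24}. For diffusions in fixed dimension, it is known that strict saddle points do not spoil a Poincar\'e inequality~\cite{MS14,LE23}. Here the dimension grows with $n$, and the saddle points need not be isolated. We deal with them by Proposition~\ref{prop:hardy}, which requires no description of the set of saddle points.

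\subsection{An example from extremal graph theory}\label{sec:example}

Consider the model that rewards or penalizes edges and penalizes triangles,
\begin{equation}\label{eq:triangle}
\Hc(W)=\beta\,t(K_2,W)-b\,t(K_3,W),\qquad\beta\in\R,\quad b>0 .
\end{equation}
This is a soft version of Mantel's problem, and a Hamiltonian of this form is simulated in~\cite[Section 1.3]{APST23}. Condition~\eqref{eq:dobrushin} requires $b<1/3$.

\begin{proposition}\label{prop:triangle}
Let $w=\sigma(2\beta)$. The model~\eqref{eq:triangle} is in the uniqueness regime, with $\lambda=1$, if $b\le4/3$. The same holds if $\beta\le0$ and $3bw^2(1-w)<1$. For every $\beta$, the model is at low temperature when $b$ is large enough.
\end{proposition}

The proof is in Section~\ref{sec:proof-triangle}. In the first two cases the chain has cutoff at time $\log n$, just as it does for independent edges. In the last case it is trapped near a bipartite graph for an exponentially long time.

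\begin{example}[Degree-based models]
If all $F_k$ are stars, then $\Hc(W)=\int g\bigl(\int W(u,v)\dd v\bigr)\dd u$ for a polynomial $g$. Suppose that $g$ is concave on $[0,1]$. Then $\Fc$ is strictly concave, so there is only one equilibrium. The functions $\Phi(q)=\sigma(2g'(q))$ and $\Psi(q)=\sigma(g'(q)+g'(p))$ are nonincreasing. Hence the chain has cutoff at time $\log n$, however large the coefficients of $g$ are.
\end{example}

\begin{remark}[Ferromagnetic models]\label{rem:ferro}
For a ferromagnetic model $\varphi$ is monotone, and $0\le\Psi'(p)\le\Phi'(p)$ at every constant equilibrium. Two fixed points of $\Phi$ with $\Phi'<1$ therefore put the model at low temperature. Suppose instead that $\Phi$ has a single fixed point $p$ and that $\Phi'(p)<1$. The essential supremum $q$ of an equilibrium satisfies $q\le\Phi(q)$, so $q\le p$. Likewise its essential infimum is at least $p$. Moreover, $\Psi(q)$ lies between $p$ and $\Phi(q)$. So the high temperature phase of~\cite{BBS11} lies in the uniqueness regime.
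\end{remark}

\section{The gradient flow on graphons}\label{sec:flow}

This section is deterministic. In Section~\ref{sec:background} we collect continuity properties of $\varphi$. In Section~\ref{sec:stable} we describe the strictly stable equilibria, and in Section~\ref{sec:convergence} we study convergence to a constant.

\subsection{Background and notations}\label{sec:background}

Positive constants $c$ and $C$ depend only on the model and on quantities that have been declared fixed. They may change from line to line, and $n$ is always large. For a kernel $V$ put
\[
d_V(u)=\int V(u,v)\dd v,\qquad
\row V=\operatorname*{ess\,sup}_u\int|V(u,v)|\dd v,\qquad
\cut V=\sup_{S,T}\Bigl|\int_{S\times T}V\Bigr| .
\]
We use three standard facts from~\cite{Lov12}.
\begin{itemize}
\item \emph{Counting lemma} (cf.~\cite[Lemma 10.24]{Lov12}). Place a function bounded by one on each vertex and each edge of a simple graph, and integrate their product. Replacing the kernel $U$ on one edge by $U'$ changes the integral by at most $4\cut{U-U'}$. To see this, fix all variables except the two endpoints of that edge.
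\item \emph{Compactness} \cite[Theorem 9.23]{Lov12}. Every sequence of graphons has a subsequence that converges in cut norm after measure-preserving relabelings.
\item \emph{Labeling} \cite[Theorem 11.59]{Lov12}. For the graphons of graphs whose sizes tend to infinity, these relabelings can be taken to be permutations of the vertices.
\end{itemize}
Write $\Jc_WV=\sigma'(h(W))\,Dh(W)[V]$ for the derivative of $\varphi$.

\begin{lemma}\label{lem:lip}
Let $W$ and $W'=W+V$ be graphons, and let $p$ be a constant equilibrium.
\begin{enumerate}
\item[(a)] $\norm{\varphi(W')-\varphi(W)}_\infty\le C\row V$ and $\norm{\varphi(W')-\varphi(W)}_1\le C\cut V$.
\item[(b)] $\row{\varphi(W')-\varphi(W)-\Jc_WV}\le C\row V^2$.
\item[(c)] $\int|\varphi(W)(u,v)-\Psi(d_W(u))|\dd v\le C\cut{W-p}$ for almost every $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Change one edge at a time in $h(W')-h(W)$. The edge that carries $V$ has an endpoint that is not a root, and integrating over it gives the first bound in (a). For the second bound, place the sign of $h(W')-h(W)$ on the deleted edge and apply the counting lemma.

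The terms of order at least two in the expansion of $h(W')$ have two edges carrying $V$. These edges form a forest. When only one root is fixed, we can integrate them out one leaf at a time. Together with (a) and Taylor's formula for $\sigma$, this gives (b).

For (c), fix the root $u_i=u$ and integrate against a sign depending on $v$. The edges at $i$ become functions of one variable. By the counting lemma, all other edges may be replaced by $p$. What remains of $h(W)(u,v)$ is $\logit\Psi(d_W(u))$.
\end{proof}

By (a), equation~\eqref{eq:flow} is well posed in $L^\infty$, and
\begin{equation}\label{eq:duhamel}
W_t=\eu^{-t}W_0+\int_0^t\eu^{-(t-s)}\varphi(W_s)\dd s .
\end{equation}
Since $h$ is bounded, $\varphi$ takes values in $[c,1-c]$. The \emph{defect} $\Delta(W)=\cut{\varphi(W)-W}$ is invariant under relabeling and Lipschitz in the cut norm.

\subsection{Strictly stable equilibria}\label{sec:stable}

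A \emph{step graphon} is constant on the sets $B_i\times B_j$ for some finite partition of $[0,1]$ into blocks $B_i$. The proof of the next lemma is deferred to Section~\ref{sec:proof-step}.

\begin{lemma}\label{lem:step}
Every strictly stable equilibrium is a step graphon.
\end{lemma}

Let $W$ be a step graphon with blocks $B_1,\dots,B_\ell$ of positive measure. Averaging over blocks in each variable splits a kernel as $V=V_0+V_1+V_2$. Here $V_0$ is constant on each $B_i\times B_j$, and $V_2$ has mean zero on every block in each variable. The middle part is
\[
V_1(u,v)=\sum_j\bigl(f_j(u)\one_{B_j}(v)+f_j(v)\one_{B_j}(u)\bigr),
\]
where each $f_j$ has mean zero on every block. The three projections are bounded for $\row\cdot$.

In every term of $Dh(W)[V]$, the edge carrying $V$ has an endpoint that is integrated out, and all other factors are constant on blocks. This has three consequences. First, $\Jc_WV_2=0$. Second, $\Jc_W$ acts on $V_0$ by a finite matrix $M_0$. Third, it acts on $V_1$ by applying an $\ell\times\ell$ matrix $M_i$ to the vector $(f_j(u))_j$ for $u\in B_i$. The matrices $M_0,\dots,M_\ell$ are continuous functions of the block sizes and the values of $W$, also at block size zero.

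If $W$ is an equilibrium, then $\Jc_W$ is self-adjoint for the weight $1/(W(1-W))$, and $\Qc_W$ is the quadratic form of $\Jc_W-1$. So $W$ is strictly stable if and only if all eigenvalues of $M_0,\dots,M_\ell$ are less than one. For a constant equilibrium $p$ we have $M_0=\Phi'(p)$ and $M_1=\Psi'(p)$. Thus the largest eigenvalue of $\Jc_p$ is $1-\lambda$.

\begin{lemma}[Local stability]\label{lem:local}
Fix a strictly stable step equilibrium. For all block sizes close enough to its own, there is an equilibrium $W$ with those block sizes, whose values depend continuously on them. Moreover, there are $\epsilon_0,c,C>0$, uniform in the block sizes, such that $\row{W_0-W}\le\epsilon_0$ implies
\[
\row{W_t-W}+\norm{\varphi(W_t)-W}_\infty\le C\eu^{-ct}\row{W_0-W},\qquad t\ge0 .
\]
\end{lemma}

\begin{proof}
The Jacobian of the equilibrium equation in the block values is $M_0-1$, which is invertible. So $W$ exists by the implicit function theorem. By the decomposition above and continuity, $\eu^{t(\Jc_W-1)}$ has norm at most $C\eu^{-2ct}$ for $\row\cdot$. By Lemma~\ref{lem:lip}(b), the difference $V_t=W_t-W$ satisfies
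\[
\row{V_t}\le C\eu^{-2ct}\row{V_0}+C\int_0^t\eu^{-2c(t-s)}\row{V_s}^2\dd s .
\]
Gr\"onwall's inequality gives $\row{V_t}\le C\eu^{-ct}\row{V_0}$ as long as $\row{V_s}$ stays below a small constant. If $\epsilon_0$ is small, this holds for all times. The bound on $\varphi(W_t)-W$ follows from Lemma~\ref{lem:lip}(a).
\end{proof}

\begin{proposition}\label{prop:critical}
A critical model has a stable equilibrium that is not strictly stable, or a strictly stable constant equilibrium for which $\Psi(q)=q$ and $\Psi'(q)=1$ at some $q$.
\end{proposition}

\begin{proof}
Suppose that neither occurs and that the model is not at low temperature. The functional $\Fc$ attains its maximum, and every maximizer is an equilibrium~\cite[Section 3 and Theorem 6.1]{CD13}. A maximizer is clearly stable. So there is exactly one stable equilibrium, and it is a strictly stable constant $p$. It remains to show that $\Psi$ has no other fixed point.

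All zeros of $\Psi(q)-q$ are simple. This function is positive at $0$, negative at $1$, and decreasing at $p$. If it has another zero, it therefore has a zero $q\ne p$ with $\Psi'(q)<1$. Consider the equilibrium equation for two blocks of sizes $1-\alpha$ and $\alpha$. At $\alpha=0$ it has a solution with value $p$ inside the first block and value $q$ between the blocks. At this solution the matrices $M_0,M_1,M_2$ are triangular, and their diagonal entries are among $\Phi'(p)$, $\Psi'(p)$, $\Psi'(q)$ and $0$. By the implicit function theorem, there is a nonconstant strictly stable equilibrium for small $\alpha>0$. This is a contradiction.
\end{proof}

\subsection{Convergence of the flow}\label{sec:convergence}

For $t\ge1$ the graphon $W_t$ takes values in $[c,1-c]$, and
\[
\frac{\mathrm d}{\mathrm dt}\Fc(W_t)=\int\bigl(\logit\varphi(W_t)-\logit W_t\bigr)\bigl(\varphi(W_t)-W_t\bigr)\ge4\Delta(W_t)^2 .
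\]
Since $\Fc$ is bounded, every solution satisfies
\begin{equation}\label{eq:dissipation}
\int_0^\infty\Delta(W_t)^2\dd t\le C .
\end{equation}

\begin{assumption}\label{asmp:p}
The constant $p$ is a strictly stable equilibrium, and it is the only fixed point of $\Psi$ in $[0,1]$.
\end{assumption}

\begin{proposition}\label{prop:basin}
Under Assumption~\ref{asmp:p} there is $\eta_0>0$ such that
\[
\norm{W_t-p}_\infty\le C\eu^{-ct}\quad\text{for all $t\ge0$ and all }W_0\in\Bc:=\{W:\cut{W-p}\le\eta_0\}.
\]
In the uniqueness regime one may take $\eta_0=1$, so that $\Bc$ contains every graphon.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:lip}(a) and Gr\"onwall's inequality, $\cut{W_t-p}\le\eta_0\eu^{Ct}$. By Lemma~\ref{lem:lip}(c), for almost every $u$ the degree $q_t=d_{W_t}(u)$ satisfies
\[
\dot q_t=\Psi(q_t)-q_t+O(\eta_0\eu^{Ct}).
\]
Fix a small $\epsilon>0$. Outside $(p-\epsilon,p+\epsilon)$, the drift $\Psi(q)-q$ points towards $p$ and has size at least some $\delta>0$. Let $T=2/\delta+\log(1/\epsilon)$, and take $\eta_0$ so small that the error term is below $\min\{\epsilon,\delta/2\}$ on $[0,T]$. Then $|q_t-p|\le\epsilon$ on $[2/\delta,T]$. Lemma~\ref{lem:lip}(c) and~\eqref{eq:duhamel} now give $\row{W_T-p}\le C\epsilon$. For small $\epsilon$, Lemma~\ref{lem:local} applies from time $T$ on, and~\eqref{eq:duhamel} gives the claim.

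In the uniqueness regime, compactness shows that there is $\delta'>0$ such that $\Delta(W)\le\delta'$ implies $\cut{W-p}\le\eta_0$. By~\eqref{eq:dissipation}, every solution enters this ball within a bounded time.
\end{proof}

\section{Dynamics}\label{sec:dynamics}

We now return to the Markov chain. In Section~\ref{sec:path} we prove that it follows the flow. In Section~\ref{sec:gradient} we deduce that it forgets its starting point within $\Bc$. The last three subsections contain the main theorems.

\subsection{Path convergence}\label{sec:path}

We write $|\cdot|$ for the Euclidean norm, $\norm\cdot$ for the operator norm, and $x^e$ for the graph $x$ with the pair $e$ flipped. A kernel is \emph{$n$-step} if it is constant on the cells of the $n\times n$ grid. For such a kernel, $V(e)$ denotes its value on the cells of $e$. We identify $\R^E$ with the $n$-step kernels that vanish on the diagonal cells. If $W$ is an $n$-step graphon, then $\Ber(W)$ is the law of the graph with independent edges of means $W(e)$.

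Let $\kappa(e_1,\dots,e_j)=n^{2-\nu}$ if the pairs $e_1,\dots,e_j$ are distinct and span $\nu$ vertices. Let it be zero if they are not distinct. Counting the maps $V(F_k)\to[n]$ whose image contains these $\nu$ vertices gives $|\partial_{e_1}\cdots\partial_{e_j}H|\le C\kappa(e_1,\dots,e_j)$. We have
\begin{equation}\label{eq:kappa}
\kappa(e,e')\le\frac1n,\qquad\sum_{e'}\kappa(e,e')\le C,\qquad\sum_{e''}\kapp a(e,e',e'')\le C\kappa(e,e').
\end{equation}
Define
\[
s_e=\varphi_e(1-\varphi_e)\ge c,\qquad K_{ee'}=\partial_e\partial_{e'}H,\qquad J_{ee'}=\partial_{e'}\varphi_e=s_eK_{ee'}+O(\kappa(e,e')^2).
\]
By~\eqref{eq:kappa}, the matrices $K$ and $J$ have bounded operator norm. The squared entries in any of their rows or columns sum to $O(1/n)$.

Maps that are not injective change $\partial_eH$ by $O(1/n)$, and they change $K$ by a matrix with absolute row sums $O(1/n)$. Hence, for $n$-step graphons $W$ and $V,V'\in\R^E$,
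\begin{equation}\label{eq:compare}
\E_{\Ber(W)}[\partial_eH]=h(W)(e)+O(1/n),\qquad
\ip{V,K(x)V'}=n^2D^2\Hc(W_x)[V,V']+O\bigl(|V||V'|/n\bigr).
\end{equation}

The cut norm does not see individual vertices, so we measure the distance from a graph to an $n$-step graphon by
\[
\dist(x,W)=\cut{W_x-W}+\norm{d_{W_x}-d_W}_\infty+\max_e|\varphi_e(x)-\varphi(W)(e)| .
\]
By the bound on $K$, there is $C_1\ge1$ such that $|\dist(x,W)-\dist(y,W)|\le C_1\row{W_x-W_y}$.

\begin{proposition}[Path convergence]\label{prop:path}
There is $C_*$ with the following property. Let $W_0$ be an $n$-step graphon, let $W_t$ solve~\eqref{eq:flow}, and let $X_0\sim\Ber(W_0)$. For $T\le n$ and $n^{-1/3}\le\eta\le1$,
\[
\Prob\bigl(\dist(X_t,W_t)\le\eta\,\eu^{C_*t}\text{ for all }t\le T\bigr)\ge1-\eu^{-c\eta^2n}.
\]
\end{proposition}

A deterministic initial graph $x$ is the case $W_0=W_x$. In the language of~\cite{APST23}, the limit is the measure-valued graphon $\Ber(W_t)$, and the process $Y$ below is the corresponding McKean--Vlasov array.

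\begin{proof}
Attach an independent uniform variable $U$ to each update. At an update of $e$ at time $t$, the chain $X$ sets $x_e=1$ if and only if $U\le\varphi_e(X_{t-})$. Let $Y$ start at $X_0$ and use the threshold $\varphi(W_t)(e)$ instead. By~\eqref{eq:duhamel}, $Y_t\sim\Ber(W_t)$.

Apply McDiarmid's inequality to $\partial_eH(Y_t)$, using~\eqref{eq:kappa} and~\eqref{eq:compare}. Apply Hoeffding's inequality to the degrees and to the $4^n$ pairs of vertex sets. For each fixed $t$, this gives $\dist(Y_t,W_t)\le\eta/4$ outside an event of probability $\eu^{-c\eta^2n}$. One update changes this distance by $O(1/n)$, and $W_t$ moves with bounded speed in $L^\infty$. The probability of more than $c\eta n$ updates in a given interval of length $n^{-2}$ is at most $\eu^{-c\eta n}$. A union bound over a grid of times gives
\begin{equation}\label{eq:Y}
\sup_{t\le T}\dist(Y_t,W_t)\le\eta/2
\end{equation}
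with the required probability. Polynomial factors are absorbed because $\eta^2n\ge n^{1/3}$.

Put $C_*=24C_1$. Let $D_t$ be the set of pairs $e$ that had an update at some time $s\le t$ with $|U-\varphi(W_s)(e)|\le\eta\eu^{C_*s}$. Pairs belong to $D_t$ independently, each with probability at most $2\eta\eu^{C_*t}/C_*$. The set $D_t$ increases with $t$. Chernoff's bound at the multiples of $1/C_*$ therefore shows that, with probability at least $1-\eu^{-c\eta n}$,
\begin{equation}\label{eq:D}
\row{W_{D_t}}\le12\eta\,\eu^{C_*t}/C_*\qquad\text{for all }t\le T .
\end{equation}

Assume~\eqref{eq:Y} and~\eqref{eq:D}. As long as $X_t$ and $Y_t$ differ only on $D_t$, we have $\dist(X_t,W_t)\le\eta\eu^{C_*t}$. In that case an update can create a disagreement only by putting its pair into $D_t$. By induction over the updates, the bound holds for all $t\le T$.
\end{proof}

\subsection{A gradient estimate along the path}\label{sec:gradient}

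Assumption~\ref{asmp:p} is in force in this subsection. Let $J_*$ be the orthogonal compression of $\Jc_p$ to $\R^E$. It is symmetric, and its eigenvalues are at most $1-\lambda$. The individual entries of $J(x)$ need not be close to those of $J_*$, but the two operators are close when $x$ is close to $p$.

\begin{lemma}\label{lem:J}
For every graph $x$ we have $\norm{J(x)-J_*}\le C(\dist(x,p)+1/n)^{1/2}$.
\end{lemma}

The proof is deferred to Section~\ref{sec:proof-J}. Put
\[
\varepsilon(x)=\norm{J(x)-J_*}+C_2n^{-1/2},\qquad
\Lambda_t=\exp\Bigl(-2\lambda t+2\int_0^t\varepsilon(X_s)\dd s\Bigr),\qquad T_n=\log^2n,
\]
where $C_2$ is a sufficiently large constant.

\begin{lemma}\label{lem:error}
Let $W_0\in\Bc$ be $n$-step and let $X_0\sim\Ber(W_0)$. Then
\begin{equation}\label{eq:Lambda}
\E\Lambda_t\le C\eu^{-2\lambda t}\qquad\text{for }t\le T_n .
\end{equation}
If $a=\norm{W_0-p}_\infty\le\epsilon_0$, then also $\int_0^{T_n}(\E\,\varepsilon(X_t)^2)^{1/2}\dd t\le C\sqrt a+o(1)$.
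\end{lemma}

\begin{proof}
By Proposition~\ref{prop:basin}, $\norm{W_t-p}_\infty\le Ca\,\eu^{-ct}$ holds with $a=1$. By Lemma~\ref{lem:local} and~\eqref{eq:duhamel}, it holds with the stated value of $a$ in the second case. Let $t_1=\log n/(12C_*)$, and apply Proposition~\ref{prop:path} with $\eta=n^{-1/3}$ and $T=2t_1$. This gives
\[
\dist(X_t,p)\le Ca\,\eu^{-ct}+n^{-1/6}\qquad\text{for }t\le2t_1 .
\]
In particular $W_{X_{t_1}}\in\Bc$. Restarting at the times $t_1,2t_1,\dots$ gives $\dist(X_t,p)\le n^{-c}$ on $[t_1,T_n]$. All these bounds hold outside an event of probability $\eu^{-n^{1/4}}$. Off that event, Lemma~\ref{lem:J} gives $\varepsilon(X_t)\le C\sqrt a\,\eu^{-ct}+n^{-c}$ for $t\le T_n$. On that event we use $\varepsilon\le C$ and $\eu^{CT_n-n^{1/4}}\to0$.
\end{proof}

The generator is $\Lc f=\sum_e(\varphi_e-x_e)\partial_ef$. The pair $e$ flips at rate $c_e=|x_e-\varphi_e|\in[c_0,1]$, where $c_0>0$ is a constant. Write $\nabla f=(\partial_ef)_e$ and $|\nabla^2f|^2=\sum_{e,e'}(\partial_e\partial_{e'}f)^2$. We shall use the product rule
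\begin{equation}\label{eq:product}
\partial_e(fg)(x)=f(x)\,\partial_eg(x)+\partial_ef(x)\,g(x^e),\qquad g(x^e)=g(x)+(1-2x_e)\partial_eg(x).
\end{equation}

\begin{proposition}[Gradient estimate]\label{prop:gradient}
Fix a function $f$, a time $t$ and any initial law. For $s\le t$ put $Z_s=\nabla P_{t-s}f(X_s)$ and $\Theta_s=|\nabla^2P_{t-s}f(X_s)|$. Then
\begin{equation}\label{eq:Z}
\mathrm dZ_s=\bigl(Z_s-J(X_s)^{\top}Z_s-R_s\bigr)\dd s+\mathrm d(\text{martingale}),\qquad|R_s|\le Cn^{-1/2}\Theta_s .
\end{equation}
Moreover, for every $s\le t$,
\begin{equation}\label{eq:gradient}
\E|Z_0|^2\le\E\bigl[\Lambda_s|Z_s|^2\bigr],\qquad
\E\bigl[\Lambda_s|Z_s|^2\bigr]+\frac{c_0}2\,\E\int_s^t\Lambda_{s'}\Theta_{s'}^2\dd s'\le\E\bigl[\Lambda_t|\nabla f(X_t)|^2\bigr].
\end{equation}
\end{proposition}

\begin{proof}
Neither $\varphi_e$ nor $\partial_eg$ depends on $x_e$. So~\eqref{eq:product} gives, for any function $g$,
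\[
\partial_{e'}\Lc g=\Lc\partial_{e'}g-\partial_{e'}g+\sum_eJ_{ee'}\partial_eg+(1-2x_{e'})\sum_eJ_{ee'}\partial_e\partial_{e'}g .
\]
Take $g=P_{t-s}f$, and let $R_s$ be the vector formed by the last terms. Dynkin's formula gives the equation in~\eqref{eq:Z}. The bound on $R_s$ follows from Cauchy--Schwarz and $\sum_eJ_{ee'}^2\le C/n$.

The jumps of $Z$ contribute $\sum_ec_e|\partial_e\nabla g|^2\ge c_0\Theta_s^2$ to the drift of $|Z_s|^2$. Hence this drift is at least
\[
2\bigl(\lambda-\norm{J(X_s)-J_*}\bigr)|Z_s|^2-Cn^{-1/2}|Z_s|\Theta_s+c_0\Theta_s^2
\ge2\bigl(\lambda-\varepsilon(X_s)\bigr)|Z_s|^2+\frac{c_0}2\Theta_s^2 .
\]
So $\Lambda_s|Z_s|^2-\frac{c_0}2\int_0^s\Lambda_{s'}\Theta_{s'}^2\dd s'$ is a submartingale, which proves~\eqref{eq:gradient}.
\end{proof}

The matrix $J$ enters this proof only through its quadratic form. This is why the signs of the interactions are kept.

\begin{proposition}\label{prop:tv}
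If $W_x,W_y\in\Bc$ and $1\le t\le T_n$, then $\norm{P_t(x,\cdot)-P_t(y,\cdot)}_{\mathrm{TV}}\le Cn\,\eu^{-\lambda t}$.
\end{proposition}

\begin{proof}
Let $|f|\le1$. Apply Proposition~\ref{prop:gradient} with $t=1$ and a deterministic initial graph. Since $\Lambda_s\le C$ for $s\le1$,
\[
1\ge\Var f(X_1)=\E\int_0^1\sum_ec_e(X_s)Z_s(e)^2\dd s\ge c|Z_0|^2 .
\]
Thus $|\nabla P_1f|\le C$ everywhere. Now apply~\eqref{eq:gradient} to the function $P_1f$ and the time $t-1$. Together with~\eqref{eq:Lambda}, this gives
\[
\E_{\Ber(W)}|\nabla P_tf|^2\le C\eu^{-2\lambda t}\qquad\text{for every $n$-step }W\in\Bc .
\]
The set $\Bc$ is convex, so this applies to $W^\theta=(1-\theta)W_x+\theta W_y$ for $\theta\in[0,1]$. Finally,
\[
\Bigl|\frac{\mathrm d}{\mathrm d\theta}\E_{\Ber(W^\theta)}P_tf\Bigr|=\bigl|\ip{y-x,\E_{\Ber(W^\theta)}\nabla P_tf}\bigr|\le C\sqrt N\,\eu^{-\lambda t}.\qedhere
\]
\end{proof}

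\subsection{The relaxation time at high temperature}\label{sec:gap}

\begin{theorem}\label{thm:gap}
At high temperature there is $C$ such that $1\le\trel\le C$ and $\tmix\le Cn^2$ for all large $n$.
\end{theorem}

The Dirichlet form is $\Ec(f)=\E_\pi\sum_es_e(\partial_ef)^2$, which is comparable to $\E_\pi|\nabla f|^2$. We first outline the proof. The state space splits into three regions, and we show that none of them can support a function of small energy.
\begin{enumerate}
\item Far from all equilibria, the chain moves on quickly, because it follows the flow.
\item Near an unstable equilibrium, path convergence gives no information on how the chain leaves. Here we use Proposition~\ref{prop:hardy}.
\item Near $p$ we use the gradient estimate.
\end{enumerate}

Let $S(x)$ be the diagonal matrix with entries $s_e(x)$. Put
\[
Q=SKS-S ,
\]
and let $\mu(x)$ be the largest eigenvalue of $Q(x)$. The matrix $Q$ is the finite counterpart of $\Qc_W$. The next result holds for every model, and it is proved in Section~\ref{sec:proof-hardy}.

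\begin{proposition}[Hardy-type inequality]\label{prop:hardy}
For each fixed $\eta\in(0,1)$, all large $n$ and all $f$,
\[
\E_\pi\bigl[f^2\max\{\mu,0\}\bigr]\le\frac C\eta\,\Ec(f)+3\eta\,\E_\pi f^2 .
\]
\end{proposition}

Let $A=\{x:\cut{W_x-p}\le\eta_0/3\}$.

\begin{lemma}\label{lem:regions}
At high temperature there are $\delta,\gamma>0$ such that, for large $n$, every graph $x\notin A$ satisfies $\Delta(W_x)>\delta$ or $\mu(x)\ge\gamma$.
\end{lemma}

\begin{proof}
Otherwise, along a sequence $n\to\infty$, there are graphs $x_n\notin A$ with $\Delta(W_{x_n})\to0$ and $\limsup\mu(x_n)\le0$. After passing to a subsequence and permuting vertices, $W_{x_n}\to W$ in cut norm. The limit is an equilibrium different from $p$, so $\Qc_W(V)>0$ for some kernel $V$.

Let $V_n\in\R^E$ consist of the cell averages of $V$, and put $U_n=S(x_n)^{-1}V_n$. Then $V_n\to V$ in $L^1$. By Lemma~\ref{lem:lip}(a), $\varphi(W_{x_n})\to W$ in $L^1$. So~\eqref{eq:compare} and the counting lemma give
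\[
\frac2{n^2}\ip{U_n,Q(x_n)U_n}=\frac2{n^2}\ip{V_n,K(x_n)V_n}-\frac2{n^2}\sum_e\frac{V_n(e)^2}{s_e(x_n)}\longrightarrow\Qc_W(V)>0 .
\]
Since $|U_n|^2\le Cn^2$, this contradicts $\limsup\mu(x_n)\le0$.
\end{proof}

\begin{lemma}\label{lem:outside}
At high temperature, for every $\epsilon>0$ there is $C_\epsilon$ such that, for all large $n$ and all $f$,
\[
\E_\pi[f^2\one_{A^c}]\le\epsilon\,\E_\pi f^2+C_\epsilon\,\Ec(f).
\]
\end{lemma}

\begin{proof}
Take $\delta$ and $\gamma$ from Lemma~\ref{lem:regions}. Proposition~\ref{prop:hardy} with $\eta=\epsilon\gamma/6$ handles the set $\{\mu\ge\gamma\}$, and it contributes $\epsilon/2$ to the first coefficient.

Let $G=\{x:\Delta(W_x)>\delta\}$. By~\eqref{eq:dissipation}, any solution of the flow has $\Delta(W_t)>\delta/2$ for a total time of at most $C/\delta^2$. By Proposition~\ref{prop:path}, we can therefore fix $T$ such that
\[
\max_x\frac1T\int_0^TP_t\one_G(x)\dd t\le\frac\epsilon4\qquad\text{for all large }n .
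\]
The stationary chain satisfies
\begin{equation}\label{eq:increment}
\E_\pi\bigl(f(X_t)-f(X_0)\bigr)^2=2\,\E_\pi[f\,(f-P_tf)]\le2t\,\Ec(f).
\end{equation}
Hence
\[
\E_\pi[f^2\one_G]=\E_\pi\bigl[f(X_t)^2\one_G(X_t)\bigr]\le2\,\E_\pi[f^2P_t\one_G]+4t\,\Ec(f).
\]
Averaging over $t\in[0,T]$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
We first show that $\trel\le C\log n$. Lemma~\ref{lem:outside} with $f=1$ gives $\pi(A)\ge1/2$. Put $t=2\lambda^{-1}\log n$. By Proposition~\ref{prop:tv}, the chains started from $x,y\in A$ can be coupled to agree at time $t$ with probability at least $1/2$. Therefore
\[
(f(x)-f(y))^2\le4\,\E_x(f(X_t)-f(x))^2+4\,\E_y(f(X_t)-f(y))^2 .
\]
Subtract a constant so that $\E_\pi[f\one_A]=0$, and average this inequality over $x,y\in A$. By~\eqref{eq:increment} we obtain $\E_\pi[f^2\one_A]\le Ct\,\Ec(f)$. Adding Lemma~\ref{lem:outside} with $\epsilon=1/2$ gives $\Var_\pi f\le C\log n\cdot\Ec(f)$.

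Next let $g$ be a function whose gradient vanishes at every $x$ with $W_x\notin\Bc$. For the stationary chain, time reversal preserves the law of the path and the value of $\Lambda_t$. So for $t\le T_n$, the bounds~\eqref{eq:gradient} and~\eqref{eq:Lambda} give
\[
\Ec(P_tg)\le\E_\pi\bigl[\Lambda_t|\nabla g(X_t)|^2\bigr]=\E_\pi\bigl[|\nabla g(X_0)|^2\Lambda_t\bigr]\le C\eu^{-2\lambda t}\Ec(g).
\]
We apply the first step to $P_{T_n}g$ and find
\begin{equation}\label{eq:localPI}
\Var_\pi g=2\int_0^{T_n}\Ec(P_tg)\dd t+\Var_\pi(P_{T_n}g)\le C\bigl(1+\eu^{-2\lambda T_n}\log n\bigr)\Ec(g)\le C\,\Ec(g).
\end{equation}

Finally, let $\chi(x)\in[0,1]$ be a fixed Lipschitz function of $\cut{W_x-p}$. Choose it to equal one on $A$ and to vanish when $\cut{W_x-p}\ge2\eta_0/3$. A flip changes the cut norm by at most $2/n^2$, so $|\nabla\chi|^2\le C/n^2$. For $f$ with $\E_\pi f=0$, apply~\eqref{eq:localPI} to $g=\chi f$, and apply Lemma~\ref{lem:outside} with $\epsilon=1/4$. This gives
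\[
\E_\pi f^2\le2\Var_\pi(\chi f)+2\,\E_\pi[f^2\one_{A^c}]\le C\,\Ec(f)+\Bigl(\frac C{n^2}+\frac12\Bigr)\E_\pi f^2 .
\]
Hence $\trel\le C$. The test function $f=x_e$ has $\Ec(f)=\E_\pi s_e\le\Var_\pi f$, so $\trel\ge1$. The bound on $\tmix$ follows from the standard inequality
\begin{equation}\label{eq:mixrel}
\tmix\le\trel\log\bigl(4/\min_x\pi(x)\bigr)\le Cn^2\trel
\end{equation}
for reversible chains~\cite[Chapter 20]{LP17}.
\end{proof}

\subsection{Cutoff in the uniqueness regime}\label{sec:cutoff}

\begin{theorem}\label{thm:cutoff}
In the uniqueness regime there is $C$ such that, for every $\tau\in\R$ and all large $n$,
\[
1-C\eu^{2\tau}\le d_n\Bigl(\frac{\log n+\tau}\lambda\Bigr)\le C\eu^{-\tau},
\]
where $\lambda$ is given by~\eqref{eq:lambda}. In particular, $\tmix=\lambda^{-1}\log n+O(1)$.
\end{theorem}

\begin{proof}
Put $t=(\log n+\tau)/\lambda$. Since $\Bc$ contains every graphon, the upper bound follows from Proposition~\ref{prop:tv}.

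For the lower bound we start the chain slightly off equilibrium, in the slowest direction of the flow. Let $\zeta$ be a function of mean zero that is constant on the $n$ grid intervals. Let it take the values $\pm1$, except for one interval with value zero if $n$ is odd. The kernels $1$, $\zeta(u)+\zeta(v)$ and $\zeta(u)\zeta(v)$ are eigenfunctions of $\Jc_p$ with eigenvalues $\Phi'(p)$, $\Psi'(p)$ and $0$. Choose one of them with eigenvalue $1-\lambda$, and call it $V$. Let $z\in\R^E$ be its off-diagonal part, and put $\hat z=z/|z|$. Then $|z|\ge cn$ and $|(J_*-1+\lambda)\hat z|\le Cn^{-1/2}$. For large $C_2$ it follows that
\[
|(J(x)-1+\lambda)\hat z|\le\varepsilon(x)\qquad\text{for all }x .
\]

Let $f(x)=\ip{\hat z,x}$, and let $X_0\sim\Ber(p+\theta V)$ with $0\le\theta\le\theta_0$, where $\theta_0$ is a small constant. We use the notation of Proposition~\ref{prop:gradient}, so that $Z_t=\hat z$. Since $\Lambda_s\ge\eu^{-2\lambda s}$, the bounds~\eqref{eq:gradient} and~\eqref{eq:Lambda} give
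\begin{equation}\label{eq:Zbounds}
\E|Z_s|^2\le C\eu^{-2\lambda(t-s)},\qquad\E\int_0^t\eu^{-2\lambda s}\Theta_s^2\dd s\le C\eu^{-2\lambda t}.
\end{equation}
Apply~\eqref{eq:Z} to the process $\eu^{-\lambda s}\ip{Z_s,\hat z}$. By Cauchy--Schwarz, \eqref{eq:Zbounds} and Lemma~\ref{lem:error},
\begin{align*}
\bigl|\eu^{-\lambda t}-\E\ip{Z_0,\hat z}\bigr|
&\le\E\int_0^t\eu^{-\lambda s}\bigl(\varepsilon(X_s)|Z_s|+Cn^{-1/2}\Theta_s\bigr)\dd s\\
&\le C\eu^{-\lambda t}\bigl(\sqrt{\theta_0}+o(1)+\sqrt{t/n}\,\bigr).
\end{align*}
For small $\theta_0$ and large $n$, the right side is at most $\eu^{-\lambda t}/2$. Therefore
\[
\frac{\mathrm d}{\mathrm d\theta}\E f(X_t)=|z|\,\E\ip{Z_0,\hat z}\ge cn\,\eu^{-\lambda t}=c\,\eu^{-\tau}.
\]
So for one of the two values $\theta\in\{0,\theta_0\}$ we have $|\E f(X_t)-\E_\pi f|\ge c\,\eu^{-\tau}$.

By the Efron--Stein inequality for the initial product measure and by~\eqref{eq:Zbounds},
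\[
\Var f(X_t)=\Var P_tf(X_0)+\E\int_0^t\sum_ec_e(X_s)Z_s(e)^2\dd s\le\E|Z_0|^2+\int_0^t\E|Z_s|^2\dd s\le C .
\]
Theorem~\ref{thm:gap} gives $\Var_\pi f\le C$. By Chebyshev's inequality, the law of $X_t$ is at total variation distance at least $1-C\eu^{2\tau}$ from $\pi$. By convexity, the same is true for some deterministic initial graph.
\end{proof}

\subsection{Slow mixing at low temperature}\label{sec:slow}

\begin{theorem}\label{thm:slow}
At low temperature there is $c>0$ such that $\tmix\ge\eu^{cn}$ and $\trel\ge\eu^{cn}$ for all large $n$.
\end{theorem}

\begin{proof}
Take a strictly stable equilibrium. By Lemmas~\ref{lem:step} and~\ref{lem:local}, we may round its block sizes to multiples of $1/n$. This gives an $n$-step equilibrium $W$ that satisfies Lemma~\ref{lem:local} with constants independent of $n$. Fix a small $\epsilon>0$ and put $T=\log(1/\epsilon)$. Write $W^x_t$ for the flow started at $W_x$, and let
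\[
\Ac(W)=\bigl\{x:|\varphi(W^x_t)(e)-W(e)|\le\epsilon\text{ for all }e\in E\text{ and }t\le T\bigr\}.
\]

Let $x\in\Ac(W)$. By~\eqref{eq:duhamel}, $\row{W^x_T-W}\le2\epsilon+1/n\le\epsilon_0$. So there is a time $T'$, independent of $n$ and $x$, such that $\norm{\varphi(W^x_t)-W}_\infty\le\epsilon/2$ for $t\ge T'$. Start the chain at $x$, and apply Proposition~\ref{prop:path} with a small constant $\eta$. The event
\[
\bigl\{|\varphi_e(X_t)-W(e)|\le3\epsilon/4\text{ for all }e\in E\text{ and }t\in[T',T'+T]\bigr\}
\]
then has probability at least $1-\eu^{-cn}$. On the other hand, suppose that $X_{T'}=y\notin\Ac(W)$. By Proposition~\ref{prop:path} applied from $y$, this event has conditional probability at most $1/2$. Therefore
\begin{equation}\label{eq:trap}
\Prob_x\bigl(X_{T'}\notin\Ac(W)\bigr)\le2\eu^{-cn}\qquad\text{for all }x\in\Ac(W).
\end{equation}
The same argument with $X_0\sim\Ber(W)$ and $T'=0$ shows that $\Ac(W)$ is not empty.

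At low temperature there are two such equilibria $W$ and $W'$ that differ by a fixed positive amount on some pair $e$. They are either two constants, or a nonconstant equilibrium and its image under a suitable permutation of $[n]$. For small $\epsilon$ the sets $\Ac(W)$ and $\Ac(W')$ are disjoint, so one of them has measure at most $1/2$ under $\pi$. By~\eqref{eq:trap}, the chain started in that set lies in it at time $jT'$ with probability at least $1-2j\eu^{-cn}$. This gives the bound on $\tmix$, and~\eqref{eq:mixrel} gives the bound on $\trel$.
\end{proof}

\section{Remaining Proofs}\label{sec:proofs}

\subsection{The Hardy-type inequality}\label{sec:proof-hardy}

In this subsection all expectations are taken under $\pi$. We use freely that $\pi(x^e)/\pi(x)$ is bounded. For a vector field $U\colon\{0,1\}^E\to\R^E$, write $|\nabla U|^2=\sum_{e,e'}(\partial_{e'}U_e)^2$. The first lemma says that a slowly varying vector field cannot point mostly in directions where $Q$ is positive.

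\begin{lemma}\label{lem:field}
For every vector field $U$ and every $\eta\in(0,1)$,
\[
\E\ip{U,QU}\le\frac C\eta\,\E|\nabla U|^2+\Bigl(\eta+\frac Cn\Bigr)\E|U|^2 .
\]
\end{lemma}

\begin{proof}
Suppose first that, for each $e$, the component $U_e$ does not depend on $x_e$. Put $\xi_e=x_e-\varphi_e$. Conditioning on all other pairs gives $\E[\xi_eg]=\E[s_e\partial_eg]$ for every function $g$. It also gives $\E[\xi_e^2U_e^2]=\E[s_eU_e^2]$.

For $e\ne e'$, we use this identity at $e$, then~\eqref{eq:product}, and then the identity at $e'$:
\begin{align*}
\E[\xi_eU_e\,\xi_{e'}U_{e'}]
&=\E\bigl[s_eU_e\bigl(\xi_{e'}\partial_eU_{e'}-J_{e'e}U_{e'}(x^e)\bigr)\bigr]\\
&=\E\bigl[s_{e'}\,\partial_{e'}(s_eU_e)\,\partial_eU_{e'}\bigr]-\E\bigl[s_eJ_{e'e}U_eU_{e'}(x^e)\bigr].
\end{align*}
We have $|\partial_{e'}s_e|\le|J_{ee'}|$ and $|U_{e'}(x^e)-U_{e'}(x)|=|\partial_eU_{e'}|$. Hence the last line differs from $-\E[s_eJ_{e'e}U_eU_{e'}]$ by at most
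\[
\E\bigl[|\partial_{e'}U_e|\,|\partial_eU_{e'}|+C\kappa(e,e')\,|U_e|\,|\partial_eU_{e'}|\bigr].
\]
Now sum over $e$ and $e'$. We use $\sum_{e'}\kappa(e,e')^2\le C/n$ and $s_eJ_{e'e}=s_eK_{ee'}s_{e'}+O(\kappa(e,e')^2)$ to obtain
\[
0\le\E\Bigl(\sum_e\xi_eU_e\Bigr)^2\le-\E\ip{U,QU}+2\,\E|\nabla U|^2+\frac Cn\,\E|U|^2 .
\]

For a general field, let $\tilde U_e(x)$ be the value of $U_e$ with $x_e$ set to zero. Then $|U-\tilde U|\le|\nabla U|$ and $\E|\nabla\tilde U|^2\le C\,\E|\nabla U|^2$. Since $\norm Q\le C$,
\[
\ip{U,QU}\le\ip{\tilde U,Q\tilde U}+\eta|U|^2+\frac C\eta|\nabla U|^2 .
\]
The lemma follows by applying the first case to $\tilde U$.
\end{proof}

\begin{lemma}\label{lem:dQ}
For every graph $x$ and every $z\in\R^E$ we have $\sum_e|(\partial_eQ)z|^2\le C|z|^2/n$.
\end{lemma}

\begin{proof}
By the product rule, $|\partial_eQ_{e'e''}|\le C\,\Gamma(e,e',e'')$, where
\[
\Gamma(e,e',e'')=\kappa(e,e',e'')+\bigl(\kappa(e,e')+\kappa(e,e'')\bigr)\kappa(e',e'')+\kappa(e,e')\one_{e'=e''}.
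\]
By~\eqref{eq:kappa}, $\sum_{e''}\Gamma\le C/n$ for all $e,e'$, and $\sum_{e,e'}\Gamma\le C$ for all $e''$. Cauchy--Schwarz now gives
\[
\sum_{e,e'}\Bigl(\sum_{e''}\Gamma\,|z_{e''}|\Bigr)^2\le\frac Cn\sum_{e''}z_{e''}^2\sum_{e,e'}\Gamma\le\frac Cn|z|^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hardy}]
We would like to apply Lemma~\ref{lem:field} to the top eigenvector of $Q(x)$, but this vector need not vary slowly. We use a smoothed version instead. Put
\[
k=\log^2n,\qquad\Xi(x)=1+\tr\eu^{kQ(x)},\qquad M(x)=\Xi(x)^{-1/2}\,\eu^{kQ(x)/2}.
\]
Then $\HS M\le1$. The number $\tr(M^2Q)$ is the mean of a Gibbs distribution on $N+1$ values, namely zero and the eigenvalues of $Q$. The entropy of this distribution is at most $\log(N+1)$. So
\begin{equation}\label{eq:softmax}
\tr(M^2Q)\ge\frac{\log\Xi-\log(N+1)}k\ge\max\{\mu,0\}-o(1).
\end{equation}

Fix $e$, and let primes denote values at $x^e$. Let $(a_i,y_i)$ and $(a_j',y_j')$ be the eigenvalues and orthonormal eigenvectors of $Q$ and $Q'$. Note that $(a_i-a_j')\ip{y_i,y_j'}=\pm\ip{y_i,(\partial_eQ)y_j'}$. Hence
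\begin{align*}
\HS{\eu^{kQ/2}-\eu^{kQ'/2}}^2
&=\sum_{i,j}\bigl(\eu^{ka_i/2}-\eu^{ka_j'/2}\bigr)^2\ip{y_i,y_j'}^2\\
&\le\frac{k^2}4\sum_{i,j}\bigl(\eu^{ka_i}+\eu^{ka_j'}\bigr)(a_i-a_j')^2\ip{y_i,y_j'}^2
=\frac{k^2}4\tr\bigl((\eu^{kQ}+\eu^{kQ'})(\partial_eQ)^2\bigr).
\end{align*}
For nonzero vectors $y,y'$ in a Euclidean space, the distance between $y/|y|$ and $y'/|y'|$ is at most $2|y-y'|/\max\{|y|,|y'|\}$. Apply this to the vectors $(1,\eu^{kQ/2})$ and $(1,\eu^{kQ'/2})$. With $\rho_e=\tr(M^2(\partial_eQ)^2)$, we get
\[
\HS{M-M'}^2\le k^2(\rho_e+\rho_e').
\]
Consequently,
\[
\HS{\partial_e(fM)}^2\le2(\partial_ef)^2+2\min\{f^2,f'^2\}\HS{M-M'}^2\le2(\partial_ef)^2+2k^2\bigl(f^2\rho_e+f'^2\rho_e'\bigr).
\]
Lemma~\ref{lem:dQ}, applied to the columns of $M$, gives $\sum_e\rho_e\le C/n$. Also $\E[f'^2\rho_e']\le C\,\E[f^2\rho_e]$. Therefore
\[
\E\sum_e\HS{\partial_e(fM)}^2\le C\,\Ec(f)+\frac{Ck^2}n\,\E f^2 .
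\]
Apply Lemma~\ref{lem:field} to each column of $fM$ and add the results. This gives
\[
\E\bigl[f^2\tr(M^2Q)\bigr]\le\frac C\eta\,\Ec(f)+(\eta+o(1))\,\E f^2 .
\]
Together with~\eqref{eq:softmax}, this proves the proposition.
\end{proof}

\subsection{The influence matrix near a constant}\label{sec:proof-J}

\begin{proof}[Proof of Lemma~\ref{lem:J}]
Put $\delta=\dist(x,p)$. Since $|s_e-p(1-p)|\le\delta$, we have $\norm{J-p(1-p)K}\le C(\delta+1/n)$. By~\eqref{eq:compare}, it suffices to show that
\[
\bigl|(D^2\Hc(W_x)-D^2\Hc(p))[V,V']\bigr|\le C\sqrt\delta\,\norm V_2\norm{V'}_2 .
\]
This form is a finite sum over $k$ and over ordered pairs of distinct edges of $F_k$. In each term those two edges carry $V$ and $V'$. We use the following case of the Riesz--Thorin theorem. If an integral operator on a probability space has a kernel bounded by one and has norm at most $C\delta$ from $L^\infty$ to $L^1$, then its norm on $L^2$ is at most $C\sqrt\delta$.

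If the two edges are disjoint, the term has the form $\int V(u_1,u_2)\,g(u_1,u_2;u_3,u_4)\,V'(u_3,u_4)$ with $|g|\le1$. By the counting lemma, it is at most $C\delta$ when $V$ and $V'$ are bounded by one, whether or not they are symmetric. So the stated fact applies on $[0,1]^2$.

If the two edges share a vertex, the term has the form $\int V(u,v)\,g_u(v,v')\,V'(u,v')$ with $|g_u|\le1$. Fix $u$, and test $g_u$ against bounded functions of $v$ and $v'$. By the counting lemma, the edges that avoid the shared vertex may be replaced by $p$ at a cost of $C\delta$. The other edges at the shared vertex then give a power of $d_{W_x}(u)$, and $|d_{W_x}(u)-p|\le\delta$. So $g_u$ has norm at most $C\sqrt\delta$ on $L^2[0,1]$, uniformly in $u$. Cauchy--Schwarz in $u$ completes the proof.
\end{proof}

\subsection{Strictly stable equilibria have finitely many blocks}\label{sec:proof-step}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
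Let $W$ be strictly stable with constant $\gamma$, and write $y_u=W(u,\cdot)$ for its rows. The root $u$ enters $h(W)$ only through its row. Thus $h(W)(u,v)=G(y_u)(v)$, where $G(y)(v)$ is a finite sum of integrals
\[
\int g(v;v_1,\dots,v_j)\,y(v_1)\cdots y(v_j)\dd v_1\cdots\dd v_j
\]
with bounded $g$. Let $\Sigma$ be the set of solutions of $y=\sigma(G(y))$. Almost every row of $W$ lies in $\Sigma$. If $y_i\to y$ weakly with values in $[0,1]$, then $G(y_i)\to G(y)$ pointwise and boundedly. So $\Sigma$ is compact in $L^2[0,1]$.

Let $y\in\Sigma$ belong to the support of the law of $y_u$ for uniform $u$. Fix a bounded function $f$ and a number $\rho>0$. Choose a set $I$ of small measure $\alpha>0$ on which $\norm{y_u-y}_2\le\rho$, and put
\[
V(u,v)=\one_I(u)f(v)+f(u)\one_I(v).
\]
In $\Qc_W(V)$, every term that restricts two different variables to $I$ is $O(\alpha^2)$. Hence $\norm V_2^2=2\alpha\norm f_2^2+O(\alpha^2)$ and
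\[
\Qc_W(V)=2\int_I\Bigl(\ip{f,DG(y_u)f}-\int\frac{f^2}{y_u(1-y_u)}\Bigr)\dd u+O(\alpha^2).
\]
Divide by $2\alpha$, and let $\alpha\to0$ and then $\rho\to0$. This yields
\begin{equation}\label{eq:rooted}
\ip{f,DG(y)f}-\int\frac{f^2}{y(1-y)}\le-\gamma\norm f_2^2 .
\end{equation}

Let $y'\ne y$ be another point of $\Sigma$, and take $f=y'-y$. The fixed point equation gives $\norm f_\infty\le C\norm f_2$. Multiply the identity $\logit y'-\logit y=G(y')-G(y)$ by $f$, integrate, and expand both sides. This shows that the left side of~\eqref{eq:rooted} is $O(\norm f_2^3)$. Therefore $\norm f_2\ge c$.

The support is thus a uniformly separated subset of a compact set, so it is finite. Up to a null set, $W$ has finitely many different rows. Since $W$ is symmetric, it is a step graphon.
\end{proof}

\subsection{The model with penalized triangles}\label{sec:proof-triangle}

\begin{proof}[Proof of Proposition~\ref{prop:triangle}]
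We view kernels as operators on $L^2[0,1]$, so that products below are compositions and $h(W)=2\beta-6bW^2$. The functions
\[
\Phi(q)=\sigma(2\beta-6bq^2),\qquad\Psi(q)=\sigma(2\beta-6bpq)
\]
are decreasing. So there is exactly one constant equilibrium $p$. It satisfies Assumption~\ref{asmp:p}, and $\lambda=1$.

Let $W$ be any equilibrium. Then $0\le W\le w$. For a function $f$ with positive and negative parts $f_\pm$,
\[
\ip{f,Wf}\ge-2w\int f_+\int f_-\ge-\frac w2\norm f_2^2 .
\]
Let $P$ be the positive semidefinite operator with constant kernel $p$, and put $U=W-P$ and $m=\min\{w,1/2\}$. The derivative of $\logit$ on $(0,w]$ is at least $1/(m(1-m))$. Since $W^2-P^2=UW+PU$,
\[
\frac{\norm U_2^2}{m(1-m)}\le\int U\,(\logit W-\logit p)=-6b\tr\bigl(U^2(W+P)\bigr)\le3bw\norm U_2^2 .
\]
So $U=0$ whenever $3bw\,m(1-m)<1$. This covers the first two claims.

For the last claim, consider two blocks of equal size, with value $a$ inside the blocks and value $q$ between them. The equilibrium equations are
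\[
a=\sigma\bigl(2\beta-3b(a^2+q^2)\bigr),\qquad q=\sigma(2\beta-6baq).
\]
Let $a_0=\exp(2\beta-3bw^2/4)$. For large $b$, the right sides map $[0,a_0]\times[w/2,w]$ into itself. Brouwer's theorem gives a nonconstant equilibrium $W$ with $a\le a_0$.

Split a kernel $V$ into its part $V_{\mathrm{in}}$ inside the blocks and its part $V_{\mathrm{out}}$ between them. Then
\begin{align*}
\Qc_W(V)&=-12b\tr(WV^2)-\int\frac{V(u,v)^2}{W(u,v)(1-W(u,v))}\dd u\dd v\\
&\le12ba\norm V_2^2+24b\norm{V_{\mathrm{in}}}_2\norm{V_{\mathrm{out}}}_2-\frac1a\norm{V_{\mathrm{in}}}_2^2-4\norm{V_{\mathrm{out}}}_2^2 .
\end{align*}
Since $b^2a_0\to0$ as $b\to\infty$, this is at most $-\norm V_2^2$ for large $b$. So $W$ is strictly stable.
\end{proof}

\end{document}
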